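\documentclass[twoside,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\Ut}{\tilde{\mathbf{U}}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Cs}{\mathsf{C}_{\mathrm{sbs}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\markov}{\leftrightarrow}

\begin{document}

\title{Short Proofs for the State-Dependent DMC\\ with a Causal Helper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rate-limited helper observes the state of a memoryless channel and
describes it causally to the encoder. Lapidoth and Wang showed that such a
helper can gain from having memory, and they extended their example to a
block-Markov lower bound on the capacity of every channel. Both results
are given short, self-contained proofs. In the example, one counting
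argument disposes of all symbol-by-symbol helpers at once. The general
bound is obtained from the chain rule and the point-to-point coding
theorem, without typicality, binning, or backward decoding.
\end{abstract}

\section{Introduction and Problem Setup}

An encoder that learns the states of a discrete memoryless channel (DMC)
causally and perfectly loses nothing by forgetting all but the current
one~\cite{shannon58}. The main finding of Lapidoth and Wang~\cite{lw} is
that the same is not true of a helper that must quantize the states for
the encoder. They establish this on a particular channel, and then
generalize their construction to a lower bound that holds for every
channel. We reprove both results in full, as Theorems~\ref{thm:gap}
and~\ref{thm:bm} ahead. Beyond elementary properties of entropy, we use
only Fano's inequality and the coding theorem for DMCs.

The work in the example lies in its converse. In \cite[Sec.~III-B and
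Appendix]{lw}, the sixteen symbol-by-symbol helpers are reduced to three,
which are bounded separately. The third requires a duality bound, a tuned
output distribution, and the inspection of six families of Shannon
strategies. We keep the channel and the direct part of~\cite{lw}, but ask
only one question about a strategy: does it cope with all four states?
The two answers lead to two entropy estimates, which are valid for every
helper. Close relatives of both appear, for one helper, among the cases
treated in~\cite{lw}.

The general bound is proved in \cite[Sec.~IV]{lw} using three codebooks,
Wyner--Ziv binning, the Markov lemma, and backward decoding. There are six
error events, and a terminating block whose existence rests on a further
theorem. We keep the block structure, but construct no decoder. Instead,
we turn a long frame into a single use of a DMC and lower-bound its mutual
information. The variables in the frame are exactly independent and
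identically distributed (IID), which makes the computation short.

The sampling method that makes them so is due to Li and El
Gamal~\cite{liElGamal}, who used it to reduce the Gel'fand--Pinsker
theorem to point-to-point coding in a similar spirit. Our
Lemma~\ref{lem:sample} is an entropy form of the generalized Poisson
matching lemma of Li and Anantharam~\cite{liAnantharam}, and also follows
from the refinement lemma of Liu and Li~\cite{liuLi}, who treat acyclic
networks. We claim no novelty for it, and include its short proof. For a
related model, in which the helper also sees the past inputs,
see~\cite{ls}.

\subsection{The channel model}

The input, state, output, and description alphabets $\set{X}$, $\set{S}$,
$\set{Y}$, and $\set{T}$ are finite. The states are IID $\sim P_S$, and the
channel is memoryless with law $W(y|x,s)$. The message $M$ is uniform over
$\{1,\ldots,2^{nR}\}$ and independent of the states. At time~$i$ the helper
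and the encoder produce
\begin{equation}
T_i=h_i(S^i),\qquad X_i=f_i(M,T^i),
\end{equation}
and after time $n$ the decoder guesses $M$ from $Y^n$. We write $\Cc$ for
the supremum of the rates $R$ at which the error probability can be made
to vanish as $n\to\infty$. We write $\Cs$ for this supremum when the helper
must be \emph{symbol-by-symbol}, meaning that $T_i=h_i(S_i)$, where $h_i$
may still vary with~$i$. Logarithms are binary, and $\xi^+$ stands for
$\max\{\xi,0\}$.

Section~\ref{sec:example} treats the example, and Section~\ref{sec:bm} the
general bound; neither proof uses the other. Section~\ref{sec:conclusion}
comments on the role of the helper's memory.

\section{The Counterexample}\label{sec:example}

\begin{example}[{\cite[Sec.~III-B]{lw}}]\label{ex}
Let $\eta$ be a positive integer, let $\set{T}=\{0,1\}$, and let
$S=(S^{(0)},S^{(1)})$ consist of two independent fair bits. The input and
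output are
\begin{equation}
X=(A,B,C),\qquad Y=(A',D^{(0)},D^{(1)}),
\end{equation}
where $A,B,A'$ are bits and $C,D^{(0)},D^{(1)}$ are $\eta$-bit strings. Say
that $X$ \emph{matches} $S$ if $B=S^{(A)}$. On a match, $A'=A$,
$D^{(B)}=C$, and $D^{(1-B)}$ is drawn uniformly. On a mismatch, all of $Y$
is drawn uniformly.
\end{example}

\medskip

\begin{theorem}\label{thm:gap}
In Example~\ref{ex}, $\Cc\ge\eta$, whereas
\begin{equation}\label{eq:gap}
\Cs\le\eta+\log\bigl(2^{-1+2^{-\eta}}+2^{-(\eta-3)/4}\bigr).
\end{equation}
In particular, $\Cs<\eta\le\Cc$ for all $\eta\ge 8$, and thus throughout
the range $\eta>10$ considered in~\cite{lw}.
\end{theorem}

\medskip

\begin{IEEEproof}
\emph{Direct part.} As in~\cite{lw}, set $T_0=0$ and
\begin{equation}
T_i=S_i^{(T_{i-1})},\qquad X_i=(T_{i-1},T_i,C_i),
\end{equation}
where $C_i$ carries $\eta$ message bits. Every input matches its state, so
$A'_{i+1}=T_i$ and $D_i^{(T_i)}=C_i$. The decoder can therefore read
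$C_1,\ldots,C_{n-1}$ off $Y^n$.

\emph{Converse part.} Given a code with a symbol-by-symbol helper, let
$U_i=f_i(M,T^{i-1},\cdot)$. This is a random \emph{strategy}, i.e., a
mapping from $\set{T}$ to $\set{X}$, and $X_i=U_i(h_i(S_i))$. Because $S_i$
is independent of $(M,Y^{i-1},U_i)$, we have the Markov chain
$(M,Y^{i-1})\markov U_i\markov Y_i$, so
\begin{equation}
I(M;Y^n)\le\sum_{i=1}^n I(M,Y^{i-1};Y_i)\le\sum_{i=1}^n I(U_i;Y_i).
\end{equation}
By Fano's inequality, it suffices to bound $I(U;Y)$ by the right-hand side
of~\eqref{eq:gap} whenever $X=U(h(S))$, with $h$ fixed and $U$ independent
of~$S$.

Call a strategy $u$ \emph{safe} if $u(h(s))$ matches $s$ for all four
states~$s$. Let $F$ be $1$ if $U$ is safe and $0$ otherwise. (A value of
$F$ that has probability zero is ignored below.)

An unsafe strategy mismatches with probability at least $1/4$. Given input
and state, the output has entropy $\eta$ on a match and $2\eta+1$ on a
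mismatch. Since conditioning on $S$ cannot increase entropy,
\begin{align}
I(U;Y|F=0)&\le(2\eta+1)-\tfrac34\eta-\tfrac14(2\eta+1)\nonumber\\
&=\eta-\tfrac14(\eta-3)\triangleq r_0.
\end{align}

Now let $u$ be safe, and write $u(t)=(a_t,b_t,c_t)$. Each of the inputs
$u(0),u(1)$ matches only two states, and together they must serve four.
Hence
\begin{equation}
h^{-1}(t)=\{s\colon s^{(a_t)}=b_t\},\qquad t=0,1.
\end{equation}
These two sets are disjoint, so $a_0=a_1$, and this common value $a$ is
determined by~$h$. Thus \emph{all safe strategies produce the same}
$A'=a$, and $H(Y|F=1)\le2\eta$.

Moreover, given $U=u$, the fair bit $B=S^{(a)}$ decides whether
$(D^{(0)},D^{(1)})$ is uniform on a fixed row or on a fixed column of a
$2^\eta\times2^\eta$ array. The cell where these cross has probability
$2^{-\eta}$, and their other cells have probability $2^{-\eta-1}$. So
$H(Y|U=u)=\eta+1-2^{-\eta}$, and
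\begin{equation}\label{eq:safe}
I(U;Y|F=1)\le\eta-1+2^{-\eta}\triangleq r_1.
\end{equation}

We combine the two bounds as for a sum
channel~\cite[Problem~4.18]{gallager}. By the concavity of the logarithm,
\begin{align}
I(U;Y)&\le H(F)+I(U;Y|F)\nonumber\\
&\le\sum_k P_F(k)\log\frac{2^{r_k}}{P_F(k)}
\le\log(2^{r_0}+2^{r_1}),
\end{align}
which proves~\eqref{eq:gap}. For $\eta\ge8$, the argument of the logarithm
in~\eqref{eq:gap} is less than $0.51+0.43<1$.
\end{IEEEproof}

\medskip

\begin{remark}
The helper $T=S^{(0)}$ and the strategies $t\mapsto(0,t,c)$, with $c$ drawn
uniformly, attain~\eqref{eq:safe}. Together with~\eqref{eq:gap}, this gives
$\Cs=\eta-1+O(2^{-\eta/4})$, which quantifies the observation that closes
the appendix of~\cite{lw}.
\end{remark}

\section{The Block-Markov Bound}\label{sec:bm}

We return to a general channel. Let $Z$, $U$, and $V$ be auxiliary
variables with finite alphabets, and consider a joint distribution
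\begin{equation}\label{eq:joint}
P_S\,P_Z\,P_{U|Z}\,P_{T|SZ}\,P_{X|UT}\,P_{V|T}\,W
\end{equation}
under which $T=h(S,Z)$ and $X=f(U,T)$ for some mappings $h$ and~$f$.

\medskip

\begin{theorem}[{\cite[Sec.~IV]{lw}}]\label{thm:bm}
For every such distribution,
\begin{equation}\label{eq:bm}
\Cc\ge\min\bigl\{I(U;Y|V,Z),\,I(U,Z;V,Y)-I(V;T|Y)\bigr\}.
\end{equation}
\end{theorem}

\medskip

We begin with the sampling method. Let $P(g|t)$ be a conditional
probability mass function (PMF) between finite sets, with $g\in\set{G}$.
Let $\Phi=(\Phi_g)_{g\in\set{G}}$ have IID exponential components of mean
one, and define
\begin{equation}\label{eq:phi}
\varphi(t,\Phi)=\operatorname*{arg\,min}_{g\in\set{G}}
\frac{\Phi_g}{P(g|t)},
\end{equation}
where division by zero yields $\infty$.

\medskip

\begin{lemma}[{cf.\ \cite{liElGamal,liAnantharam,liuLi}}]\label{lem:sample}
For every $t$, the PMF of $\varphi(t,\Phi)$ is $P(\cdot|t)$. Suppose further
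that $T$ is independent of $\Phi$, that $G=\varphi(T,\Phi)$, and that $J$
is finite-valued with $\Phi\markov(T,G)\markov J$. Then, for every
conditional PMF $Q$ with $Q(G|J)>0$ almost surely,
\begin{equation}
H(G|J,\Phi)\le\E\log\Bigl(1+\frac{P(G|T)}{Q(G|J)}\Bigr)
+\log(1+\ln|\set{G}|).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $P(g|t)>0$. Given $\Phi_g=\xi$, the minimizer in~\eqref{eq:phi} is $g$
when every other $\Phi_{g'}$ exceeds $\xi P(g'|t)/P(g|t)$. Multiplying the
probabilities of these events and the density $e^{-\xi}$ gives
\begin{equation}
\Pr\bigl(\varphi(t,\Phi)=g,\ \Phi_g\in d\xi\bigr)=e^{-\xi/P(g|t)}\,d\xi.
\end{equation}
So the event $\varphi(t,\Phi)=g$ has probability $P(g|t)$, and conditional
on it $\Phi_g$ has mean $P(g|t)$. If $\Phi_g$ is given too, then every other
$\Phi_{g'}$ is a shifted exponential, whose density is at most one. It
thus lies in $[0,c]$ with probability at most~$c$.

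Sort $\set{G}$ by increasing $\Phi_{g'}/Q(g'|J)$, and let $K$ be the
position of $G$ in this list. By the hypotheses, conditioning on
$(T,G,J)=(t,g,j)$ has the same effect on $\Phi$ as conditioning on
$\varphi(t,\Phi)=g$. An element $g'$ precedes $g$ only if
$\Phi_{g'}\le\Phi_g\,Q(g'|j)/Q(g|j)$, which therefore has conditional
probability at most $P(g|t)\,Q(g'|j)/Q(g|j)$. Summing over $g'\ne g$,
\begin{equation}\label{eq:rank}
\E[K|T,G,J]\le1+\frac{P(G|T)}{Q(G|J)}.
\end{equation}
Since $(K,J,\Phi)$ determines $G$, we have $H(G|J,\Phi)\le H(K)$. The
relative entropy between the PMF of $K$ and the PMF proportional to $1/k$
on $\{1,\ldots,|\set{G}|\}$ is nonnegative, so
$H(K)\le\E\log K+\log(1+\ln|\set{G}|)$. Now apply Jensen's inequality
and~\eqref{eq:rank}.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bm}]
The Markov chains $U\markov Z\markov V$ and $V\markov T\markov(Z,Y)$ give,
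respectively,
\begin{align*}
I(U,Z;V,Y)&=I(Z;Y)+I(Z;V|Y)+I(U;Y|V,Z),\\
I(V;T|Y)&=I(Z;V|Y)+I(V;T|Z,Y).
\end{align*}
The minimum in~\eqref{eq:bm} thus equals $I(U;Y|V,Z)-\Delta^+$, where
\begin{equation}
\Delta\triangleq I(V;T|Z,Y)-I(Z;Y).
\end{equation}

\emph{Construction.} A frame consists of $n$ blocks of $n$ channel uses
each. A boldface letter with subscript $\ell$ denotes the $n$ symbols of
Block~$\ell$, and one without a subscript collects Blocks $1$ to~$n$. Let
$\tilde U$ be a random mapping from $\set{Z}$ to $\set{U}$ with
$\tilde U(z)\sim P_{U|Z}(\cdot|z)$ for each~$z$. Let $\varphi$ be the
sampler~\eqref{eq:phi} on $\set{G}=\set{V}^n\times\set{Z}^n$ for the product
law
\begin{equation}\label{eq:P}
P(\vect{v},\vect{z}|\vect{t})
=P_{V|T}^{\times n}(\vect{v}|\vect{t})\,P_Z^{\times n}(\vect{z}).
\end{equation}
Independently of each other and of the states, draw
$\vect{Z}_1\sim P_Z^{\times n}$, copies $\Phi^{(1)},\ldots,\Phi^{(n)}$
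of~$\Phi$, and an array $\Ut$ of $n^2$ IID copies of~$\tilde U$. In
Block~$\ell$ set, componentwise,
\begin{equation}
\vect{T}_\ell=h(\vect{S}_\ell,\vect{Z}_\ell),\qquad
\vect{X}_\ell=f\bigl(\Ut_\ell(\vect{Z}_\ell),\vect{T}_\ell\bigr),
\end{equation}
and at the end of the block set
\begin{equation}\label{eq:update}
\vect{G}_\ell=(\vect{V}_\ell,\vect{Z}_{\ell+1})
=\varphi(\vect{T}_\ell,\Phi^{(\ell)}).
\end{equation}

Write $\Omega=(\vect{Z}_1,\Phi^{(1)},\ldots,\Phi^{(n)})$. Once $\Omega$ is
fixed, the helper and the encoder can both evaluate~\eqref{eq:update}, so
these rules are deterministic and causal. Restarting them in every frame
creates a DMC with input $\Ut$ and output $\vect{Y}$. Fixing a value of
$\Omega$ that is no worse than average and coding over this DMC, we obtain
\begin{align}
n^2\,\Cc&\ge I(\Ut;\vect{Y}|\Omega)\nonumber\\
&\ge I(\Ut;\vect{Y},\vect{G}|\Omega)-H(\vect{G}|\vect{Y},\Omega).
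\label{eq:main}
\end{align}
We bound the two terms, with $\Omega$ random.

\emph{First term.} The vector $\Phi^{(\ell)}$ is independent of everything
that precedes~\eqref{eq:update}. By Lemma~\ref{lem:sample}
and~\eqref{eq:P}, that step therefore passes $\vect{T}_\ell$ through
$P_{V|T}$ and draws $\vect{Z}_{\ell+1}$ afresh. Hence the $n^2$ tuples
$(\tilde U,S,Z,T,X,V,Y)$ of the frame are IID, and with $U=\tilde U(Z)$ each
obeys~\eqref{eq:joint}. Since $\Omega$ is independent of $\Ut$, and
$(\vect{G},\Omega)$ determines $(\vect{V},\vect{Z})$,
\begin{align}
I(\Ut;\vect{Y},\vect{G}|\Omega)
&\ge I(\Ut;\vect{Y},\vect{V},\vect{Z})\nonumber\\
&=n^2I(\tilde U;Y,V,Z)\nonumber\\
&\ge n^2I(U;Y|V,Z),\label{eq:first}
\end{align}
where the last step holds because $U$ is a function of $(\tilde U,Z)$.

\emph{Second term.} For $\ell<n$ let
$J_\ell=(\vect{Z}_\ell,\vect{Y}_\ell,\vect{Y}_{\ell+1})$. As
$\vect{Z}_\ell$ is part of $\vect{G}_{\ell-1}$ (or of $\Omega$, if
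$\ell=1$), the chain rule gives
\begin{equation}\label{eq:chain}
H(\vect{G}|\vect{Y},\Omega)\le
\sum_{\ell=1}^{n-1}H(\vect{G}_\ell|J_\ell,\Phi^{(\ell)})+\log|\set{G}|.
\end{equation}
The vector $\Phi^{(\ell)}$ is used only in~\eqref{eq:update}, so
$\Phi^{(\ell)}\markov(\vect{T}_\ell,\vect{G}_\ell)\markov J_\ell$. We may
thus apply Lemma~\ref{lem:sample} with
\begin{equation}
Q(\vect{v},\vect{z}|J_\ell)
=P_{V|ZY}^{\times n}(\vect{v}|\vect{Z}_\ell,\vect{Y}_\ell)\,
P_{Z|Y}^{\times n}(\vect{z}|\vect{Y}_{\ell+1}).
\end{equation}
The logarithm $L$ of
$P(\vect{G}_\ell|\vect{T}_\ell)/Q(\vect{G}_\ell|J_\ell)$ is a sum of $n$
bounded IID terms, each of mean
\begin{equation}
H(V|Z,Y)+H(Z|Y)-H(V|T)-H(Z)=\Delta.
\end{equation}
Its variance is $O(n)$, and $\log(1+2^L)\le1+n\Delta^++|L-n\Delta|$. Since
$\log|\set{G}|=O(n)$, the lemma yields, uniformly in~$\ell$,
\begin{equation}\label{eq:second}
H(\vect{G}_\ell|J_\ell,\Phi^{(\ell)})\le n\Delta^++O(\sqrt n).
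\end{equation}

Inserting \eqref{eq:first}, \eqref{eq:chain}, and~\eqref{eq:second}
in~\eqref{eq:main} gives
\begin{equation}
\Cc\ge I(U;Y|V,Z)-\Delta^+-O(n^{-1/2}),
\end{equation}
and the theorem follows on letting $n\to\infty$.
\end{IEEEproof}

\medskip

\begin{remark}
As noted in~\cite{lw}, the bound yields the rate $\eta$ in
Example~\ref{ex}. Take $Z$ and $C$ independent and uniform, $U=(Z,C)$,
$V=T=S^{(Z)}$, and $X=(Z,T,C)$. Then $Y$ reveals $Z$ and is independent of
$T$, so $\Delta=1-1=0$, while $I(U;Y|V,Z)=\eta$.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

Both proofs point to the same use of memory. In Example~\ref{ex}, a
symbol-by-symbol helper forces all safe strategies to share one value of
$A'$, so this output bit is wasted. A helper with memory can vary its
quantizer, and thereby use $A'$ to tell the decoder about past help.

In general, the choice $Z$ of the quantizer offers a link of rate $I(Z;Y)$
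to the decoder, and describing $V$ requires rate $I(V;T|Z,Y)$. By
\eqref{eq:main}, each bit of the shortfall $\Delta^+$ costs at most one
message bit. The helper thus acts as a relay that observes $T$ and
transmits~$Z$, and~\eqref{eq:bm} has the form of the compress-and-forward
rate~\cite{coverElGamal,emz}, for which binning is known to be
dispensable~\cite{nnc}. No relay coding theorem is used above.

Finally, \eqref{eq:main} explains why no terminating block is needed. The
decoder is never required to recover the last description. Its entire
entropy is subtracted in~\eqref{eq:chain}, at a cost of $O(n)$ bits in
$n^2$ channel uses.

\end{document}
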